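\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\swapnumbers
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}
\newtheorem{Rem}[Theo]{Remark}
\newtheorem{Exam}[Theo]{Example}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\End}{{\rm End}}
\newcommand{\rep}{{\rm rep}}
\newcommand{\irr}{{\rm irr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\wT}{\widetilde{\mathcal{T}}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Cluster categories of infinite quivers]{Cluster categories of infinite quivers and \\ their cluster-tilting subcategories}
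\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be any connected infinite quiver which is locally finite and has no infinite path. We prove that a rigid subcategory of the cluster category of $Q$ is cluster-tilting if and only if the classes of its objects span the Grothendieck group of $\rep(Q)$. We then prove that the quiver of a cluster-tilting subcategory has at most $1+\nu$ connected components, where $\nu$ is the number of tails of type $\mathbb{A}_\infty$ in $Q$, and that every value from $1$ to $1+\nu$ occurs. We also show that the canonical orbit category of an arbitrary Ext-finite hereditary abelian category with Serre duality has a cluster structure as soon as it has a cluster-tilting subcategory.
\end{abstract}

\maketitle

\section*{Introduction}

The cluster category of a finite acyclic quiver was constructed in \cite{BMRRT} as an orbit category of the bounded derived category. Its cluster-tilting objects are recognized by a count: they are the basic rigid objects having as many indecomposable summands as the quiver has vertices. Their quivers have neither loops nor $2$-cycles \cite{BMR}, so that they form a cluster structure in the sense of \cite{BIRS}, and these quivers are connected whenever the category is; see \cite{ZZ}. For an infinite quiver the count is meaningless, a maximal rigid subcategory need not be functorially finite, and the quiver of a cluster-tilting subcategory may be disconnected. This was seen in type $\mathbb{A}_\infty$ by Holm and J{\o}rgensen \cite{HJ}. Liu and Paquette \cite{LP} studied the orbit category $\sC(Q)$ of a locally finite quiver $Q$ with no infinite path. For $Q$ of type $\mathbb{A}_\infty^\infty$, they proved that $\sC(Q)$ has a cluster structure, that its cluster-tilting subcategories are given by the compact triangulations of the infinite strip, and that their quivers have at most three components; see \cite[(4.9), (6.9), (6.13)]{LP}. They conjectured that the first of these results holds for every $Q$. This was confirmed by Yang \cite{Yan} in type $\mathbb{D}_\infty$, and in general by \v{S}\v{t}ov\'{\i}\v{c}ek and van Roosmalen \cite{SvR}, who treated all algebraic $2$-Calabi-Yau categories with a directed cluster-tilting subcategory. The other two results rest on a geometric model. The classification has been extended to further categories of type $\mathbb{A}$ in \cite{SvR, GHJ}, and models of type $\mathbb{D}$ are given in \cite{MRZ}, but we know of no version of either result for a general quiver.

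\medskip

The purpose of this paper is to remove the restriction on the type from all three results. We begin with the cluster structure, which we obtain for the orbit category of any Ext-finite hereditary abelian category with Serre duality that has a cluster-tilting subcategory; see (\ref{structure}). No directedness is assumed, so that the orbit categories considered in \cite{SvR} and those of weighted projective lines \cite{BKL} are treated at once. Unlike \cite{SvR}, we deal with orbit categories only. Next, for every locally finite quiver $Q$ with no infinite path, we show that {\it a rigid subcategory of $\sC(Q)$ is cluster-tilting if and only if its classes span the Grothendieck group of $\rep(Q)$}; see (\ref{criterion}). The necessity is a case of a theorem of Dehy and Keller \cite{DK}. The new point is that spanning forces both maximality and functorial finiteness. The criterion produces cluster-tilting subcategories with uncountably many fountains; see (\ref{tree}). Nevertheless, for $Q$ infinite and connected, {\it the numbers of connected components of the quivers of the cluster-tilting subcategories of $\sC(Q)$ are precisely the cardinals from $1$ to $1+\nu(Q)$}, where $\nu(Q)$ is the number of tails of $Q$; see (\ref{components}). To prove this, we attach to every pair of components joined by a non-zero morphism an infinite dimension vector which is additive at almost all vertices. By a theorem of Happel, Preiser and Ringel \cite{HPR}, such a vector can only live on a tail.

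\medskip

Some of our tools are adapted from earlier work. The proof of (\ref{structure}) combines the exchange triangles of \cite{BMRRT, IY} with a lemma of Happel and Ringel, in the spirit of \cite{BMR}. The vectors $c_j$ of Section 4 are $c$-vectors, studied in infinite rank by J{\o}rgensen and Yakimov \cite{JY}. For finite quivers, the properties collected in (\ref{dual}) are known; compare \cite{ABS, Naj, ST}.

\section{Preliminaries}

We work over an algebraically closed field $k$, with duality $D=\Hom_k(-,k)$. Subcategories are full and closed under isomorphisms, finite direct sums and summands. {\it Almost all} means all but finitely many.

Let $\cH$ be an essentially small hereditary abelian $k$-category with finite dimensional Hom and Ext spaces, such that $\sD=D^b(\cH)$ has a Serre functor $\bS$. Then $\sD$ has almost split triangles; see \cite{RV}. The symbol $\Hom$ without subscript refers to $\sD$. Each indecomposable object of $\sD$ lies in some $\cH[n]$, and we call $n$ its {\it degree}. A non-zero morphism between indecomposable objects raises the degree by $0$ or $1$. Since $\Hom(X,\bS X)\ne 0$ for $X\neq 0$, the auto-equivalence $F=\bS^{-1}[2]$ raises the degree by $1$ or $2$. Serre duality takes the form
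\begin{equation}\label{serre}
\Hom(X,Y[1])\cong D\Hom(FY,X[1]).
\end{equation}

The orbit category $\sC=\sC(\cH)=\sD/F$ has the objects of $\sD$, and
$$\Hom_\sC(X,Y)=\oplus_{i\in\Z}\,\Hom(X,F^iY).$$
It is a Hom-finite Krull-Schmidt $2$-Calabi-Yau triangulated category, and the projection $\sD\to\sC$ is exact; see \cite[Section 9]{Kel} and \cite{BMRRT}. A subcategory $\T$ of $\sC$ is {\it rigid} if $\Hom_\sC(\T,\T[1])=0$. It is {\it cluster-tilting} if it is functorially finite and consists exactly of the objects $Z$ with $\Hom_\sC(\T,Z[1])=0$. The {\it quiver} $Q_\T$ has the indecomposable objects of $\T$ as vertices, and $\dim\irr_\T(X,Y)$ arrows $X\to Y$, where $\irr={\rm rad}/{\rm rad}^2$. Following \cite{LP}, we call $\sC$ a {\it cluster category} if its cluster-tilting subcategories form a cluster structure. By \cite[(II.1.6)]{BIRS}, this holds provided that cluster-tilting subcategories exist and their quivers have no loop and no $2$-cycle.

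\begin{Lemma}\label{HR}
Let $X,Y\in\sD$ be indecomposable with $\Hom(X\oplus Y,(X\oplus Y)[1])=0$. Then $\End(X)=k$. If $\Hom(X,Y)\neq 0$ and $\Hom(Y,X)\neq 0$, then $X\cong Y$.
\end{Lemma}

\begin{proof}
By the Happel-Ringel lemma \cite[(4.1)]{HR}, which holds in hereditary abelian categories \cite{Len}, a non-zero morphism $U\to V$ between indecomposable objects of $\cH$ with $\Ext^1(V,U)=0$ is a monomorphism or an epimorphism. Thus $X$ has no non-zero nilpotent endomorphism, and $\End(X)=k$. If $f:X\to Y$ and $g:Y\to X$ are non-zero, then $X,Y$ have the same degree, and we may assume that they lie in $\cH$. Since $f$ is a monomorphism or an epimorphism, $fg$ or $gf$ is non-zero, hence invertible.
\end{proof}

For a subcategory $\T$ of $\sC$, we write $\wT$ for its preimage in $\sD$.

\begin{Lemma}\label{lift}
Let $\T$ be a cluster-tilting subcategory of $\sC$.
\begin{enumerate}[$(1)$]
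\item The subcategory $\wT$ is functorially finite in $\sD$. An object $Z$ lies in $\wT$ if and only if $\Hom(\wT,Z[1])=0$, if and only if $\Hom(Z,\wT[1])=0$.
\item Every indecomposable object of $\wT$ has a sink morphism and a source morphism in $\wT$.
\item The quiver $Q_\T$ is locally finite, and has $\sum_i\dim\irr_{\wT}(Z,F^iX)$ arrows $Z\to X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The components $F^{-i}U\to Z$ of a right $\T$-approximation $U\to Z$ form a right $\wT$-approximation, and dually. The rest of (1) follows from $F\wT=\wT$ and (\ref{serre}). Composing the sink morphism $E\to X$ in $\sD$ with a right $\wT$-approximation of $E$ gives a right almost split morphism in $\wT$, which has a right minimal version. Together with the dual argument, this proves (2). As $F^iX\not\cong X$ for $i\neq 0$, the radical of $\T$ and its square are the direct sums over $i$ of the corresponding spaces in $\wT$. This gives (3).
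\end{proof}

Recall that $\dim\irr_{\wT}(Z,X)$ is the multiplicity of $Z$ in the domain of the sink morphism of $X$, and also that of $X$ in the codomain of the source morphism of $Z$. A subcategory $\M$ of $\sD$ is {\it silting} if $\Hom(\M,\M[n])=0$ for all $n>0$ and $\M$ generates $\sD$ as a thick subcategory.

\begin{Lemma}\label{silting}
Let $\M$ be silting, and let $Z\in \sD$ satisfy $\Hom(\M,Z[n])=0$ for all $n>0$. Then $Z$ has a right $\M$-approximation. If moreover $\Hom(Z,\M[n])=0$ for all $n>0$, then $Z\in\M$.
\end{Lemma}

\begin{proof}
By \cite[(2.17), (2.23)]{AI}, there is an exact triangle $M\to Z\to Z'\to M[1]$ in which $M\in\M$ and $Z'$ is an iterated extension of objects of $\M[1],\ldots,\M[m]$, for some $m$. Since $\Hom(\M,Z')=0$, the first morphism is a right approximation. Under the additional hypothesis, the second morphism vanishes, and $Z$ is a summand of $M$.
\end{proof}

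\section{Cluster categories}

In this section $\cH$ is as in Section 1, and $\T$ is a cluster-tilting subcategory of $\sC$. We first lift the exchange triangles to $\sD$, where degrees are available.

\begin{Lemma}\label{exchange}
Let $X\in\wT$ be indecomposable, with sink morphism $g$ and source morphism $f'$ in $\wT$. There exist an indecomposable object $Y$ and exact triangles
$$Y\xrightarrow{\,f\,}B\xrightarrow{\,g\,}X\longrightarrow Y[1]\qquad\text{and}\qquad X\xrightarrow{\,f'\,}B'\xrightarrow{\,g'\,}FY\longrightarrow X[1].$$
For $U\in\wT$ indecomposable, $\Hom(U,Y[1])$ and $\Hom(FY,U[1])$ are one-dimensional if $U\cong X$, and zero otherwise. The components of $f,g,f',g'$ at the indecomposable summands of $B$ and $B'$ are all non-zero.
\end{Lemma}

\begin{proof}
Complete $g$ to the first triangle. Then $\Hom(U,Y[1])$ is the cokernel of $\Hom(U,g)$, so it has the stated dimension. Since $g$ is right minimal, $X\to Y[1]$ has a non-zero component at each non-zero summand of $Y[1]$. Hence $Y$ is indecomposable. Dually, the cone $Y'$ of $f'$ is indecomposable, and $\Hom(Y',U[1])$ is one-dimensional if $U\cong X$ and zero otherwise.

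Put $Z=F^{-1}Y'$. By (\ref{serre}), $\Hom(U,Z[1])\cong D\Hom(Y',U[1])$. Thus a non-zero morphism $X\to Z[1]$ is a right $\wT$-approximation. In the triangle $Z\to V\to X\to Z[1]$, we therefore have $\Hom(\wT,V[1])=0$, that is, $V\in\wT$. The morphism $V\to X$ is right almost split in $\wT$, and it is right minimal because $Z$ is indecomposable. Hence $Z\cong Y$.

The components of $g$ are non-zero by minimality. If $f$ had a zero component at a summand of $B$, then the projection onto this summand would factor through $g$, which is impossible since $g$ is radical. The second triangle is treated dually.
\end{proof}

\begin{Theo}\label{structure}
Let $\cH$ be an Ext-finite hereditary abelian $k$-category such that $D^b(\cH)$ has a Serre functor. The quiver of a cluster-tilting subcategory of $\sC(\cH)$ has no loop and no $2$-cycle. Consequently, $\sC(\cH)$ is a cluster category whenever it has a cluster-tilting subcategory.
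\end{Theo}

\begin{proof}
We keep the notation of Lemma \ref{exchange}. Suppose that $Q_\T$ has a loop at $X$. Then, for some $i$, the object $F^iX$ is a summand of $B$ and $F^{-i}X$ is a summand of $B'$. Since $\End(X)=k$ and $F$ raises degrees, $i<0$. The non-zero morphisms $F^{-i}X\to FY$ and $Y\to F^iX$ give
$$\deg X\le \deg F^{-i-1}X\le\deg Y\le\deg F^iX<\deg X,$$
which is absurd. So no summand of $B$ lies in the $F$-orbit of $X$.

We claim that $\Hom(Y,Y[1])=0$. Since $\Hom(X[-1],X)=0$, every morphism $Y\to X$ factors through $f$. Since every morphism $B\to X$ is radical, it factors through $g$. Hence $\Hom(Y,g)$ is surjective, and $\Hom(Y,Y[1])$ embeds in $\Hom(Y,B[1])\cong\Hom(FY,FB[1])$. The last space is zero by Lemma \ref{exchange}, and the claim follows.

Suppose now that $X$ lies on a $2$-cycle. Then $B$ has an indecomposable summand $Z$, outside the orbit of $X$, such that $F^iZ$ is a summand of $B'$ for some $i$. We obtain non-zero morphisms
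$$F^{i-1}Z\longrightarrow Y\longrightarrow Z\longrightarrow X\longrightarrow F^iZ.$$
Comparing degrees, we find $i\in\{0,1\}$. If $i=0$, then Lemma \ref{HR} gives $Z\cong X$, a contradiction. Let $i=1$. By Lemma \ref{exchange}, $\Hom(Z,Y[1])=0$ and $\Hom(Y,Z[1])\cong\Hom(FY,FZ[1])=0$. In view of the claim, Lemma \ref{HR} gives $Y\cong Z\in\wT$. This contradicts $\Hom(X,Y[1])\neq 0$.
\end{proof}

\section{Cluster-tilting subcategories}

From now on, $Q$ is a locally finite quiver with no infinite path, and $\cH=\rep(Q)$ is the category of its finite dimensional representations. It satisfies the assumptions of Section 1; see \cite[(7.11)]{BLP}. We write $\sC(Q)$ for $\sC(\cH)$. Each vertex $x$ has finitely many successors and predecessors, and the projective representation $P_x$ and the injective representation $I_x=\bS P_x$ lie in $\cH$.

Let $\sF$ be the subcategory of $\sD$ generated additively by $\cH$ and the $P_x[1]$. Its objects are the two-term complexes of projectives, so that $\Hom(\sF,Z)=0$ for every indecomposable $Z$ of degree other than $0$ and $1$. The functor $F$ sends $I_x$ to $P_x[2]$, and raises by one the degree of any other indecomposable representation. Hence the $F$-orbit of an indecomposable object meets $\sF$ exactly once. Moreover, $F^i\sF$ lies in degrees $\ge i$ if $i>0$ and in degrees $\le i$ if $i<0$, while $\bS\sF$ lies in degrees $0$ and $1$. Together with (\ref{serre}), these remarks give the following statement.

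\begin{Lemma}\label{domain}
Let $X,Y\in\sF$. Then $\Hom(X,F^iY)=0$ for $i\ne 0,1$, and $\Hom(X,F^iY[1])=0$ for $i\neq 0,-1$. Moreover,
$$\Hom_{\sC(Q)}(X,Y[1])\cong\Hom(X,Y[1])\oplus D\Hom(Y,X[1]).$$
\end{Lemma}

By means of dimension vectors, we identify the Grothendieck group $K$ of $\sD$ with the group of finitely supported functions $Q_0\to\Z$. The unit vectors $\varepsilon_x$ form a basis of $K$, and so do the classes $[P_x]$. The Euler form is
$$\la\alpha,\beta\ra=\textstyle\sum_x\alpha(x)\beta(x)-\sum_{x\to y}\alpha(x)\beta(y).$$
It satisfies $\la[P_x],\beta\ra=\beta(x)$ and $\la\alpha,\beta\ra=\la\beta,\bS\alpha\ra$. The displayed sum still makes sense if just one of $\alpha,\beta$ has finite support.

Given a subcategory $\T$ of $\sC(Q)$, we put $\M=\wT\cap\sF$. Let $T_j$, $j\in J$, represent the indecomposable objects of $\M$, and put $t_j=[T_j]\in K$. The coordinates of $t_j$ in the basis $([P_x])$ form the $g$-vector of $T_j$.

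\begin{Lemma}\label{coresolution}
If $\T$ is cluster-tilting, then for each vertex $x$ there is an exact triangle $P_x\to M^0\to M^1\to P_x[1]$, where $M^0,M^1\in\M$ have no common non-zero summand.
\end{Lemma}

\begin{proof}
Let $f:P_x\to M^0$ be a minimal left $\wT$-approximation, and complete it to a triangle with second morphism $g:M^0\to M^1$. Then $g$ is radical and $\Hom(M^1,\wT[1])=0$, so that $M^1\in\wT$. As $P_x$ is projective, $M^0\in\cH$. Hence $M^1\cong{\rm Coker}f\oplus({\rm Ker}f)[1]$ lies in $\sF$.

Let $h:M^0\to M^1$ be arbitrary. Since $\Hom(P_x,P_x[1])=0$ and $f$ is an approximation, $hf=gaf$ for some $a\in\End(M^0)$. Then $h=ga+bg$ for some $b\in\End(M^1)$. Thus $h$ is radical, and there is no common summand.
\end{proof}

\begin{Lemma}\label{finite}
Let $\T$ be rigid, $J'$ a finite subset of $J$, and $x$ a vertex. The $t_j$ with $j\in J'$ are linearly independent. If $[P_x]$ lies in their rational span, then there is an exact triangle $P_x\to M^0\to M^1\to P_x[1]$ with $M^0,M^1\in\M$.
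\end{Lemma}

\begin{proof}
Choose a finite full subquiver $Q'$, closed under successors, such that $P_x$ and the $T_j$ with $j\in J'$ are complexes of sums of projectives $P_y$ with $y\in Q'_0$. Then $D^b(\rep(Q'))$ is a full triangulated subcategory of $\sD$ containing these objects. By Lemma \ref{domain}, $\oplus_{j\in J'}T_j$ is rigid in $\sC(Q')$. It is therefore a summand of a basic cluster-tilting object $N$ of $\sC(Q')$, which has $|Q'_0|$ indecomposable summands; see \cite[(2.3), (3.2), (3.3)]{BMRRT}. Take $N$ in $\sF$. By Lemma \ref{coresolution} applied to $Q'$, the classes of its indecomposable summands generate $\Z^{Q'_0}$. So they form a basis, which proves the first assertion.

In the triangle given by that lemma, $[P_x]=[M^0]-[M^1]$ without cancellation. If $[P_x]$ lies in the rational span of the $t_j$ with $j\in J'$, then only these $T_j$ can occur in $M^0$ and $M^1$.
\end{proof}

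We can now characterize the cluster-tilting subcategories.

\begin{Theo}\label{criterion}
Let $Q$ be a locally finite quiver with no infinite path. The following statements are equivalent for a rigid subcategory $\T$ of $\sC(Q)$.
\begin{enumerate}[$(1)$]
\item $\T$ is cluster-tilting.
\item The classes $t_j$, $j\in J$, form a basis of $K$.
\item The classes $t_j$, $j\in J$, span $K\otimes\mathbb{Q}$.
\item For each vertex $x$, there is an exact triangle $P_x\to M^0\to M^1\to P_x[1]$ in $\sD$ with $M^0,M^1\in\M$.
\end{enumerate}
\end{Theo}

\begin{proof}
Statements (2), (3) and (4) are equivalent by Lemma \ref{finite}, and (1) implies (4) by Lemma \ref{coresolution}. Assume (4). Then $\M$ is silting.

We first show that every indecomposable object $Z$ of $\sD$ has a right $\M$-approximation. If $\deg Z<0$, then $\Hom(\M,Z)=0$. If $\deg Z>0$, then $\Hom(\M,Z[n])=0$ for $n>0$, and Lemma \ref{silting} applies. Let $Z\in\cH$, and let $Z'\subseteq Z$ be the sum of the images of all morphisms from objects of $\M\cap\cH$. Every morphism from $\M$ to $Z$ factors through $Z'$, since $\Hom(P_y[1],Z)=0$ for all $y$. As $Z$ is finite dimensional, there is an exact sequence $0\to N'\to N\to Z'\to 0$ with $N\in\M\cap\cH$. From $\Hom(\M,N[1])=0=\Hom(\M,N'[2])$, we get $\Hom(\M,Z'[1])=0$. By Lemma \ref{silting}, $Z'$ has a right $\M$-approximation, and hence so does $Z$.

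Now let $Z\in\sF$. By Lemma \ref{domain}, right $\M$-approximations of $Z$ and of $FZ$ together form a right $\T$-approximation of $Z$ in $\sC(Q)$. So $\T$ is contravariantly finite. If $\Hom_{\sC(Q)}(\T,Z[1])=0$, then $\Hom(\M,Z[n])$ and $\Hom(Z,\M[n])$ vanish for $n=1$ by Lemma \ref{domain}, and for $n\ge 2$ by degrees. Thus $Z\in\M$ by Lemma \ref{silting}.

Finally, for any object $Z$, complete a right $\T$-approximation of $Z[1]$ to a triangle $Z\to V\to U\to Z[1]$ in $\sC(Q)$. Then $\Hom_{\sC(Q)}(\T,V[1])=0$, whence $V\in\T$. Since $\Hom_{\sC(Q)}(U[-1],\T)=0$, the morphism $Z\to V$ is a left $\T$-approximation. Therefore $\T$ is cluster-tilting.
\end{proof}

\begin{Rem}\label{concrete}
Let $\Sigma$ be the set of vertices $x$ with $P_x[1]\in\M$. By Lemma \ref{domain}, $\T$ is rigid if and only if the representations in $\M$ vanish on $\Sigma$ and have no extensions among themselves. The restrictions to $\Sigma$ of the $[P_x]$ with $x\in\Sigma$ form a basis of $\Z^{(\Sigma)}$. Hence a rigid $\T$ is cluster-tilting if and only if the dimension vectors of these representations span $\Z^{(Q_0\setminus\Sigma)}$.
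\end{Rem}

\begin{Exam}\label{tree}
Let $Q$ be a tree with root $o$. Assume that, for each vertex $b$, the arrows joining $b$ to its children either all start at $b$ or all end at $b$. Let $M_v$ be the thin indecomposable representation supported on the geodesic from $o$ to $v$. Given $v,w$, let $b$ be the last common vertex of their geodesics. There may be an arrow from $b$ to its child towards $w$, or an arrow to $b$ from its child towards $v$, but not both. If there is such an arrow, then $\la[M_v],[M_w]\ra$ and $\dim\Hom(M_v,M_w)$ are both $0$. Otherwise, they are both $1$. Hence $\Ext^1(M_v,M_w)=0$. The $[M_v]$ clearly span $K$, so the $M_v$ generate a cluster-tilting subcategory.

Along each infinite branch, the $M_v$ form the fountain which, in type $\mathbb{A}_\infty$, is given by all the arcs at one marked point. For the trivalent tree with bipartite orientation, this single subcategory thus contains uncountably many fountains. In type $\mathbb{A}_\infty^\infty$ there are at most two; see \cite[(6.9)]{LP}.
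\end{Exam}

\section{The dual basis}

In this section we fix a cluster-tilting subcategory $\T$ of $\sC(Q)$, and regard $J$ as the vertex set of $Q_\T$. Besides the basis $(t_j)$ of $K$, we use the basis formed by the $u_j=\bS t_j$. Put
$$a_{ij}=\dim\irr_{\wT}(T_i,T_j),\qquad r_{ij}=\dim\irr_{\wT}(T_i,FT_j).$$
By Lemmas \ref{lift} and \ref{domain}, $Q_\T$ has $a_{ij}+r_{ij}$ arrows $i\to j$.

\begin{Prop}\label{dual}
There exist a partition $J=J^+\sqcup J^-$ and indecomposable objects $E_j\in\sD$, with classes $c_j\in K$, having the following properties.
\begin{enumerate}[$(1)$]
\item $E_j\in\cH$ for $j\in J^+$, and $E_j\in\cH[1]$ for $j\in J^-$.
\item $\Hom(T_i,E_j[n])$ is one-dimensional if $i=j$ and $n=0$, and zero otherwise. In particular, $\la t_i,c_j\ra=\la c_j,u_i\ra=\delta_{ij}$.
\item $c_j=t_j-\sum_i a_{ij}t_i+\sum_i r_{ji}t_i=u_j-\sum_i a_{ji}u_i+\sum_i r_{ij}u_i$.
\item If $i\in J^-$ and $j\in J^+$, then $a_{ij}=0$. In all other cases, $r_{ij}=0$.
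\end{enumerate}
\end{Prop}

\begin{proof}
Apply Lemma \ref{exchange} to $X=T_j$. We have $B=B_0\oplus F^{-1}B_1$ and $B'=B'_0\oplus FB'_1$, where $B_0,B_1,B'_0,B'_1\in\M$ contain $T_i$ with multiplicities $a_{ij},r_{ij},a_{ji},r_{ji}$, respectively. Since $\Hom(T_j,Y[1])\neq 0$, Lemma \ref{domain} shows that either $FY\in\sF$ or $Y\in\sF$. We put $j$ in $J^+$ in the first case, and in $J^-$ in the second. Note that $F^{-1}$ acts on $K$ as $\bS$.

Let $j\in J^+$. Then $\Hom(FB_1',FY)=0$, so $B_1'=0$ by Lemma \ref{exchange}. Let $E_j$ be the cone of the component $B_0\to T_j$ of $g$. The octahedral axiom gives exact triangles
$$B_0\to T_j\to E_j\to B_0[1],\qquad F^{-1}B_1\to E_j\to Y[1]\to F^{-1}B_1[1].$$
By the first one, $E_j$ lies in degrees $\ge 0$, and by the second one, in degrees $\le 0$. So $E_j\in\cH$. The space $\Hom(T_i,E_j[n])$ vanishes for $n<0$ by degrees, and for $n>0$ by the first triangle. For $n=0$, it is the cokernel of $\Hom(T_i,B_0)\to\Hom(T_i,T_j)$. As $\Hom(T_i,F^{-1}B_1)=0$, the image of this map is the radical, which gives (2). Since $[Y]=\bS[FY]=\bS([B'_0]-t_j)$, the two triangles yield
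$$c_j=t_j-[B_0]=\bS(t_j-[B_0']+[B_1]),$$
and this is (3).

Let $j\in J^-$. Then $\Hom(Y,F^{-1}B_1)=0$, so $B_1=0$. Complete the component $T_j\to B'_0$ of $f'$ to a triangle $E'\to T_j\to B_0'\to E'[1]$, and put $E_j=\bS E'$. The octahedral axiom gives a triangle $FY[-1]\to E'\to FB'_1\to FY$. Applying $\bS$, we obtain
$$\bS B_0'[-1]\to E_j\to\bS T_j\to\bS B'_0,\qquad Y[1]\to E_j\to B_1'[2]\to Y[2].$$
Hence $E_j$ lies in degrees $\le 1$ and $\ge 1$, that is, $E_j\in\cH[1]$. The space $\Hom(T_i,E_j[n])\cong D\Hom(E',T_i[-n])$ vanishes for $n>0$ by degrees, and for $n<0$ by the definition of $E'$. For $n=0$, it is dual to the cokernel of $\Hom(B'_0,T_i)\to\Hom(T_j,T_i)$. As $\Hom(FB'_1,T_i)=0$, the image of this map is the radical, which gives (2). The triangles yield $c_j=\bS(t_j-[B_0'])=t_j-[B_0]+[B_1']$, which is (3).

Since $\M$ generates $\sD$, Statement (2) implies that $E_j$ is indecomposable. The assertion on $r_{ij}$ in (4) expresses the vanishing of $B_1'$ and of $B_1$ found above. Finally, let $j\in J^+$ and $i\in J^-$. In the exact sequence
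$$\Hom(T_j,E_i)\to\Hom(B_0,E_i)\to\Hom(E_j[-1],E_i),$$
the first term is zero by (2), and the last one by degrees. Hence $a_{ij}=0$.
\end{proof}

For $\beta\in K$, put $d_j(\beta)=\la t_j,\beta\ra=\la\beta,u_j\ra$. Writing $d_j$ for $d_j(\beta)$, we deduce from Proposition \ref{dual}(3) that
\begin{align}
\la c_l,\beta\ra&=d_l-\textstyle\sum_i a_{il}d_i+\sum_i r_{li}d_i,\label{left}\\
\la\beta,c_l\ra&=d_l-\textstyle\sum_i a_{li}d_i+\sum_i r_{il}d_i.\label{right}
\end{align}
These two numbers are the coordinates of $\beta$ at $u_l$ and at $t_l$, respectively. In particular, {\it both vanish for almost all $l$}.

\begin{Cor}\label{expansion}
\begin{enumerate}[$(1)$]
\item Two distinct vertices $i,j$ are adjacent in $Q_\T$ if and only if $\la c_i,c_j\ra\neq0$ or $\la c_j,c_i\ra\neq 0$.
\item Each vertex of $Q$ lies in the support of only finitely many $c_j$, and every $\beta\in K$ is the pointwise sum $\sum_j d_j(\beta)c_j$.
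\end{enumerate}
\end{Cor}

\begin{proof}
For $i\ne j$, we have $\la c_j,c_i\ra=r_{ji}-a_{ij}$. By Theorem \ref{structure}, at most one of the two terms is non-zero, and (1) follows. Since $c_j(x)=\la[P_x],c_j\ra$, we have a finite sum $[P_x]=\sum_jc_j(x)t_j$. Pairing it with $\beta$ proves (2).
\end{proof}

Let $L$ be the subgroup of $K$ generated by the $c_j$. It consists of the $\beta$ with $d_j(\beta)=0$ for almost all $j$. We write $\beta\succeq\gamma$ if $d_j(\beta)\ge d_j(\gamma)$ for almost all $j\in J$. Let $\Delta^+$ and $\Delta^-$ be the quivers with vertex sets $J^+$ and $J^-$ having $a_{ij}$ arrows $i\to j$. We denote by $p(i,j)$ the number of paths from $i$ to $j$ in their disjoint union.

\begin{Lemma}\label{paths}
\begin{enumerate}[$(1)$]
\item Only finitely many paths of $\Delta^+$ end at a given $j\in J^+$, and $t_j=\sum_ip(i,j)c_i$.
\item Only finitely many paths of $\Delta^-$ start at a given $j\in J^-$, and $u_j=\sum_ip(j,i)c_i$.
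\item For every $j\in J$, we have $t_j\succeq 0$ and $u_j\succeq 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $j\in J^+$, there is a non-zero morphism $T_j\to E_j$, so $T_j\in\cH$. By Proposition \ref{dual}, $t_j=c_j+\sum_{i\in J^+}a_{ij}t_i$, where all the vectors are non-zero dimension vectors. Induction on $\dim T_j$ proves (1). For $j\in J^-$, there is a non-zero morphism $E_j\to\bS T_j$, so $\bS T_j\in\cH[1]$. In the equation $u_j=c_j+\sum_{i\in J^-}a_{ji}u_i$, all the vectors are thus negatives of non-zero dimension vectors, and (2) follows in the same way.

For (3), observe that $d_i(t_j)=d_j(u_i)=\la t_i,t_j\ra$, and that
\begin{equation}\label{cartan}
\la t_i,t_j\ra=\dim\Hom(T_i,T_j)-\dim\Hom(T_i,T_j[-1]).
\end{equation}
The last term is non-zero only if $T_j=P_x[1]$ and $T_i=P_y$ with $y$ a successor of $x$. When one of $i,j$ is fixed, this leaves finitely many choices for the other.
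\end{proof}

Proposition \ref{dual}(3), (4), the equations (\ref{left}), (\ref{right}) and Lemma \ref{paths} have a symmetry. It exchanges $J^+$ with $J^-$ and $t_j$ with $u_j$, reverses the arrows, and transposes the Euler form. The word {\it dually} will refer to this symmetry. The next result says that positivity at infinity is detected by either half of $J$.

\begin{Lemma}\label{transfer}
Let $\beta\in K$. If $d_j(\beta)\ge 0$ for almost all $j\in J^-$, or for almost all $j\in J^+$, then $\beta\succeq 0$. Consequently, if $d_j(\beta)=0$ for almost all $j\in J^-$, or for almost all $j\in J^+$, then $\beta\in L$.
\end{Lemma}

\begin{proof}
The two cases are dual, so we treat $J^-$. Adding an element of $L$, we may assume that $d_j=d_j(\beta)\ge 0$ for all $j\in J^-$. For $l\in J^-$, the coordinate of $\beta$ at $t_l$ is $b_l=d_l-\sum_{i\in J^-}a_{li}d_i$. By Lemma \ref{paths}(2), there is a finite set $\Omega\subseteq J^-$, closed under successors in $\Delta^-$, which contains every $l\in J^-$ with $b_l\ne 0$. Put $\beta'=\beta-\sum_{j\in\Omega}d_jc_j$. Then $d_j(\beta')$ is $0$ for $j\in\Omega$, and $d_j$ otherwise. By (\ref{right}), the coordinate of $\beta'$ at $t_l$ is $0$ for $l\in\Omega$, and
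$$b_l+\textstyle\sum_{i\in\Omega}a_{li}d_i=\sum_{i\in\Omega}a_{li}d_i\ge 0$$
for $l\in J^-\setminus\Omega$. The $t_l$ with $l\in J^+$ lie in $L$, by Lemma \ref{paths}(1). So $\beta$ is congruent modulo $L$ to a non-negative combination of the $t_l$, and $\beta\succeq0$ by Lemma \ref{paths}(3). The last assertion follows by considering $\beta$ and $-\beta$.
\end{proof}

\section{Connected components}

We keep the notation of Section 4, and assume that $Q$ is infinite and connected.

\begin{Defn}
A {\it tail} of $Q$ is a sequence $(x_n)_{n\ge 0}$ of distinct vertices such that each $x_n$ with $n\ge 1$ is incident with exactly two arrows, which join it to $x_{n-1}$ and to $x_{n+1}$. Two tails are {\it equivalent} if they differ in finitely many vertices. We denote by $\nu(Q)$ the number of equivalence classes, which is finite or countable.
\end{Defn}

An {\it isolated ray} is a sequence $(i_n)_{n\ge0}$ in $J^+$ such that, for $n\ge 1$, the only arrows of $\Delta^+$ at $i_n$ are one arrow $i_{n-1}\to i_n$ and one arrow $i_n\to i_{n+1}$. Dually, an {\it isolated coray} is a sequence $(j_n)_{n\ge0}$ in $J^-$ such that, for $n\geq 1$, the only arrows of $\Delta^-$ at $j_n$ are $j_{n+1}\to j_n\to j_{n-1}$. For $n\ge1$, we then have
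\begin{equation}\label{step}
c_{i_n}=t_{i_n}-t_{i_{n-1}},\qquad c_{j_n}=u_{j_n}-u_{j_{n-1}}.
\end{equation}
It follows that, for each $\beta\in K$, the sequences $d_{i_n}(\beta)$ and $d_{j_n}(\beta)$ are eventually constant. Moreover, Lemma \ref{paths} gives
\begin{equation}\label{count}
d_l(u_i)=p(i,l)\quad (l\in J^+),\qquad d_l(t_j)=p(l,j)\quad(l\in J^-).
\end{equation}
In particular, $d(u_{i_1})$ restricts on $J^+$ to the indicator function of $\{i_n\mid n\ge1\}$, and $d(t_{j_1})$ restricts on $J^-$ to that of $\{j_n\mid n\ge 1\}$. For a connected component $\Gamma$ of $Q_\T$, we write $\Gamma^\pm$ for the set of its vertices in $J^\pm$.

\begin{Lemma}\label{ray}
Let $\beta\succeq 0$, and let $\Gamma$ be a connected component of $Q_\T$. Suppose that $d_l(\beta)$ is zero for almost all $l\in\Gamma^-$, and non-zero for infinitely many $l\in\Gamma^+$. Then $\Gamma^+$ contains an isolated ray on which $d(\beta)$ is positive. The dual statement holds as well.
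\end{Lemma}

\begin{proof}
Write $d_l=d_l(\beta)$. By (\ref{left}), (\ref{right}) and the local finiteness of $Q_\T$, almost all $l\in\Gamma^+$ have the following property: $d$ is non-negative at $l$ and at its neighbours, and
\begin{equation}\label{balance}
d_l=\textstyle\sum_{i\in J^+}a_{il}d_i=\sum_{i\in J^+}a_{li}d_i.
\end{equation}
Let $\Omega\subseteq\Gamma^+$ be a finite set which contains the exceptions and is closed under predecessors in $\Delta^+$. Starting from a vertex of $\Gamma^+\setminus\Omega$ at which $d>0$, we obtain from (\ref{balance}) an infinite path $i_0\to i_1\to\cdots$ in $\Delta^+$ which avoids $\Omega$ and on which $d>0$. Its vertices are distinct, by Lemma \ref{paths}(1). Dropping an initial part, we may assume that none of them is adjacent to $\Omega$.

Put $a=a_{i_ni_{n+1}}$. By (\ref{balance}), $d_{i_n}\ge a\,d_{i_{n+1}}$ and $d_{i_{n+1}}\ge a\,d_{i_n}$. So $a=1$ and $d$ is constant along the path. Let $n\ge 1$, and suppose that another arrow of $\Delta^+$ joins $i_n$ to a vertex $l$. Then (\ref{balance}) at $i_n$ gives $d_l=0$, whereas (\ref{balance}) at $l$ gives $d_l\ge d_{i_n}>0$. Hence the ray is isolated.
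\end{proof}

We call an ordered pair $(\Gamma_1,\Gamma_2)$ of distinct components of $Q_\T$ {\it linked} if $\la t_i,t_j\ra\neq0$ for some $i\in\Gamma_1$ and $j\in\Gamma_2$.

\begin{Lemma}\label{match}
If $(\Gamma_1,\Gamma_2)$ is linked, then there exist an isolated ray $(i_n)$ in $\Gamma_1$ and an isolated coray $(j_n)$ in $\Gamma_2$ such that $u_{i_1}-t_{j_1}\in L$.
\end{Lemma}

\begin{proof}
Let $d_i(t_j)\ne0$, with $i\in\Gamma_1$ and $j\in\Gamma_2$. By (\ref{count}), the restriction of $d(t_j)$ to $J^-$ is supported in $\Gamma_2$. Thus $i\in\Gamma_1^+$. For every $l\in\Gamma_1^+$ we have $\la t_j,c_l\ra=0$, so (\ref{right}) gives $d_l(t_j)=\sum_{m\in J^+}a_{lm}d_m(t_j)$. Since $\Delta^+$ has no oriented cycle, $d(t_j)$ has infinite support in $\Gamma_1^+$. By Lemma \ref{ray}, it is positive on an isolated ray $(i_n)$ in $\Gamma_1^+$.

Put $e=u_{i_1}$. Then $e\notin L$, and $0\preceq e\preceq t_j$ by Lemma \ref{transfer}. Hence, on $J^-$, the function $d(e)$ vanishes almost everywhere outside $\Gamma_2$. By Lemma \ref{transfer}, its support in $J^-$ is infinite. Also, $d(e)$ vanishes on $\Gamma_2^+$. By the dual of Lemma \ref{ray}, $d(e)$ is positive on an isolated coray $(j_n)$ in $\Gamma_2^-$.

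Put $e'=t_{j_1}$. As before, $e'\notin L$ and $0\preceq e'\preceq e$. So, on $J^+$, the function $d(e')$ vanishes almost everywhere outside the ray. On the ray it is eventually constant, with value $0$ or $1$. The value $0$ would give $e'\in L$ by Lemma \ref{transfer}. Hence the value is $1$, and the same lemma gives $e-e'\in L$.
\end{proof}

The next step passes from $Q_\T$ back to $Q$. We need the following theorem of Happel, Preiser and Ringel \cite{HPR}. Let a connected, infinite, locally finite graph without loops have $m_{yz}$ edges between $y$ and $z$. If it admits a function $g$ with positive integer values such that $2g(y)\ge\sum_zm_{yz}g(z)$ for all $y$, then it is of type $\mathbb{A}_\infty$, $\mathbb{A}_\infty^\infty$ or $\mathbb{D}_\infty$.

\begin{Prop}\label{tail}
Let $(i_n)$ be an isolated ray and $(j_n)$ an isolated coray such that $u_{i_1}-t_{j_1}\in L$. Then the function $g=\sum_{n\ge1}c_{i_n}$ agrees, at almost all vertices of $Q$, with the indicator function of a tail.
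\end{Prop}

\begin{proof}
By Corollary \ref{expansion}(2), $g$ and $g'=-\sum_{n\ge1}c_{j_n}$ are well defined functions on $Q_0$, and $g\ge0$ by Proposition \ref{dual}(1). Put $e=u_{i_1}$. By hypothesis, $d(e)$ is almost everywhere the indicator function of the union of the ray and the coray. Since $e=\sum_ld_l(e)c_l$ has finite support, so does $g-g'$.

Consider the linear forms $\varphi=\lim d_{i_n}$ and $\psi=\lim d_{j_n}$ on $K$. They take the value $1$ at $e$. If $\beta\succeq0$, then $d(\beta-\varphi(\beta)e)$ is non-negative almost everywhere on $J^+$. By Lemma \ref{transfer}, $\beta\succeq\varphi(\beta)e$, and hence $\psi(\beta)\ge\varphi(\beta)$. Dually, $\varphi(\beta)\ge\psi(\beta)$. As the $t_j\succeq 0$ span $K$, we conclude that $\varphi=\psi$.

For each vertex $y$ of $Q$, the equations (\ref{step}) give
$$\la g,\varepsilon_y\ra=\varphi(\varepsilon_y)-\la t_{i_0},\varepsilon_y\ra,\qquad \la\varepsilon_y,g'\ra=\la\varepsilon_y,u_{j_0}\ra-\psi(\varepsilon_y).$$
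The vectors $t_{i_0}$, $u_{j_0}$ and $g-g'$ have finite support. Therefore, for all $y$ outside a finite set $\Omega$,
\begin{equation}\label{additive}
2g(y)-\textstyle\sum_zm_{yz}g(z)=\la g,\varepsilon_y\ra+\la\varepsilon_y,g\ra=\varphi(\varepsilon_y)-\psi(\varepsilon_y)=0,
\end{equation}
where $m_{yz}$ is the number of arrows of $Q$ between $y$ and $z$.

The support of $c_{i_n}$ is connected, because $E_{i_n}$ is indecomposable. Two consecutive supports meet or are adjacent, because $\la c_{i_{n+1}},c_{i_n}\ra=-1$. For large $n$, these supports avoid $\Omega$, and hence they all lie in one component $Q'$ of $Q\setminus\Omega$, which is necessarily infinite. By (\ref{additive}), if $g$ vanishes at a vertex of $Q'$, then it vanishes at all its neighbours. So $g$ is positive on $Q'$. By (\ref{additive}) and the theorem quoted above, $Q'$ is of infinite Dynkin type. Only finitely many of its vertices are adjacent to $\Omega$. Thus, up to finitely many vertices, $Q'$ is a tail of $Q$ or a union of two disjoint non-adjacent tails. By the same connectedness argument, the $c_{i_n}$ with $n$ at least some $m\geq 1$ are supported in a single tail.

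For $N\ge m$, the non-negative vector $h=\sum_{n=m}^Nc_{i_n}=t_{i_N}-t_{i_{m-1}}$ satisfies $\la h,h\ra=1$, by Proposition \ref{dual}(2). It is therefore a positive root of type $\mathbb{A}$, that is, the indicator function of an interval of the tail. These intervals increase strictly with $N$, so their union is cofinite in the tail.
\end{proof}

We arrive at the main result of this section.

\begin{Theo}\label{components}
Let $Q$ be a connected infinite quiver which is locally finite and has no infinite path.
\begin{enumerate}[$(1)$]
\item The quiver of every cluster-tilting subcategory of $\sC(Q)$ has at most $1+\nu(Q)$ connected components.
\item For each cardinal $s\le\nu(Q)$, there is a cluster-tilting subcategory of $\sC(Q)$ whose quiver has exactly $1+s$ connected components.
\end{enumerate}
In particular, all these quivers are connected if and only if $Q$ has no tail.
\end{Theo}

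\begin{proof}
(1) Consider the graph whose vertices are the components of $Q_\T$, with one edge for each linked pair. We shall show that it is connected and has at most $\nu(Q)$ edges.

Suppose that $J=J_1\sqcup J_2$, where $\la t_i,t_j\ra=0$ whenever $i,j$ lie in different parts. Let $K_1,K_2$ be the corresponding summands of $K$. The two terms in (\ref{cartan}) are never both non-zero, since $\Hom(P_y,P_x[1])=0$. Hence $\Hom(T_i,T_j)=0$ for $i,j$ in different parts. The morphism $M^0\to M^1$ of Lemma \ref{coresolution} then splits as a direct sum according to the partition. Since $P_x$ is indecomposable, $[P_x]$ lies in $K_1$ or in $K_2$. For an arrow $x\to y$, we have $\la[P_y],[P_x]\ra\ne0$, so $[P_x]$ and $[P_y]$ lie in the same summand. As $Q$ is connected, $J_1$ or $J_2$ is empty. So our graph is connected.

For each linked pair, choose a ray and a coray as in Lemma \ref{match}. Proposition \ref{tail} then assigns to the pair an equivalence class of tails. Suppose that two pairs, with data $(i_n),(j_n),g$ and $(\bar\imath_n),(\bar\jmath_n),\bar g$, give the same class. Then $g-\bar g\in K$. By Proposition \ref{dual}(2), $d(g-\bar g)$ is the difference of the indicator functions of $\{i_n\mid n\ge1\}$ and $\{\bar\imath_n\mid n\ge1\}$. It vanishes on $J^-$, so $g-\bar g\in L$ by Lemma \ref{transfer}. Thus the two rays differ in finitely many vertices. Applying that lemma again, we get $u_{i_1}-u_{\bar\imath_1}\in L$, and hence $t_{j_1}-t_{\bar\jmath_1}\in L$. So the two corays also differ in finitely many vertices, and the two pairs coincide. This proves (1).

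(2) Choose $s$ inequivalent tails. After dropping initial parts, we may assume that they are pairwise disjoint. (If two of them share a vertex which is initial in neither, then $Q$ is of type $\mathbb{A}_\infty^\infty$, where the assertion is clear.) Since $Q$ has no infinite path, we may also assume that each chosen tail $(x_n)$ begins with an arrow $x_0\to x_1$, and both sets
$$N^+=\{n\ge1\mid x_{n+1}\to x_n\},\qquad N^-=\{n\ge 1\mid x_n\to x_{n+1}\}$$
are infinite. Let $\Sigma$ be obtained from $Q_0$ by deleting the $x_n$ with $n\ge1$ in all the chosen tails. It spans a non-empty connected subquiver. For each chosen tail and each $n\geq 1$, let $M_n$ be the thin indecomposable representation with support $\{x_1,\ldots,x_n\}$. By Remark \ref{concrete} and Example \ref{tree}, all the $M_n$ and the $P_y[1]$ with $y\in\Sigma$ together generate a cluster-tilting subcategory $\T$.

Within one tail, $\la[M_m],[M_n]\ra=0$ if $m<n$ and $m\in N^-$, or if $m>n$ and $n\in N^+$. Otherwise, the value is $1$. No arrow leads from a deleted vertex to $\Sigma$. The conditions $\la t_i,c_j\ra=\delta_{ij}$, which determine the $c_j$, are therefore satisfied by
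$$c_y=-\varepsilon_y\ \ (y\in\Sigma),\qquad c_n=[M_n]-[M_{n'}]\ \ (n\in N^+\cup N^-).$$
Here $n'$ is the preceding element of $N^+$ if $n\in N^+$, with $M_{n'}=0$ if there is none, and $n'$ is the next element of $N^-$ if $n\in N^-$.

For $j\ne n$, we get $\la c_n,c_j\ra\ne0$ exactly when $j$ is the index $n'$ of the same tail. For distinct $y,z\in\Sigma$, we have $\la c_y,c_z\ra\neq0$ exactly when $Q$ has an arrow $y\to z$. Finally, $\la c_y,c_n\ra$ equals $c_n(x_1)$ if $y=x_0$, and is zero otherwise. It is thus non-zero exactly when $y=x_0$ and $n=\min N^+$. By Corollary \ref{expansion}(1), each of the $s$ sets $N^-$ is a connected component of $Q_\T$, and all the remaining vertices form one further component.
\end{proof}

For $Q$ of type $\mathbb{A}_\infty^\infty$, we have $\nu(Q)=2$, and we recover the three possible values in \cite[(6.13)]{LP}. In types $\mathbb{A}_\infty$ and $\mathbb{D}_\infty$, the possible values are $1$ and $2$. The trivalent tree has no tail, so the subcategory of Example \ref{tree} has a connected quiver in spite of its fountains.

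\end{document}
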